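\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, xcolor, a4wide, hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\Camb}{\mathrm{Camb}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bK}{\mathbb{K}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\idl}{idl}
\DeclareMathOperator{\ev}{ev}

\title{Refined product formulas for $m$-Tamari and $m$-Cambrian intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

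\begin{abstract}
We extend the refined enumeration of Tamari intervals of Bostan, Chyzak and Pilaud to all $m$-Tamari lattices and all linear $m$-Cambrian lattices of type~$A$.
In particular, these two lattices have the same number of intervals, as conjectured by Stump, Thomas and Williams.
\end{abstract}

\maketitle

\section*{Introduction}

Fix $m,n \ge 1$.
An \defn{$m$-Dyck path} of size~$n$ is a word with $n$ letters~$\sN$ and $mn$ letters~$\sE$, in which each prefix has at most $m$ times as many~$\sE$ as~$\sN$.
It factors uniquely into \defn{prime} (nonempty and indecomposable) $m$-Dyck paths.
The \defn{$m$-Tamari lattice}~$\Tam_m(n)$ orders these paths, a cover relation replacing a factor~$\sE D$ by~$D\sE$ for a prime path~$D$~\cite{BPR}.
Write $\des(P)$ and $\asc(P)$ for the numbers of lower and upper covers of~$P$.
Bostan, Chyzak and Pilaud~\cite{BCP} proved that the number of intervals~$P \le Q$ of~$\Tam_1(n)$ with $\des(P)+\asc(Q) = k$ is
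\begin{equation}
\label{eq:BCP}
\frac{2}{n(n+1)} \binom{n+1}{k+2} \binom{3n}{k}.
\end{equation}

To extend this formula we need finer statistics.
The $v$th letter~$\sN$ of a path~$P$ starts a unique factor
\[
\sN \, P_m(v) \, \sE \, P_{m-1}(v) \, \sE \cdots \sE \, P_0(v),
\]
where the $P_c(v)$ are possibly empty $m$-Dyck paths and $P_0(v)$ is as long as possible.
Let $P_{-1}(v)$ and $P_{m+1}(v)$ be empty.
For an interval~$P \le Q$ and a \defn{color} $c \in \{0, \dots, m+1\}$, call $v \in [n]$ \defn{$c$-idle} if $P_c(v)$ and $Q_{c-1}(v)$ are both empty.
Let $\iota_c$ be the number of $c$-idle indices, and set
\[
\idl_c := \sum_{c' \ne c} \iota_{c'}.
\]
We will see that $\iota_0 = \des(P)+1$ and $\iota_{m+1} = \asc(Q)+1$.
For $m = 1$ we thus have $\idl_1 = \des(P)+\asc(Q)+2$, and the following statement specializes to~\eqref{eq:BCP}.
See \cref{table} for~$m=2$.

\begin{theorem}
\label{thm:formula}
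For any color~$c$ and any $0 \le k \le mn+1$, the number of intervals of~$\Tam_m(n)$ with $\idl_c = k$ is
\[
a^{(m)}_{n,k} = \frac{m+1}{n(mn+1)} \binom{mn+1}{k} \, [s^{n-1}] \, (1+s)^{(2m+1)n} \big( (1+s)^m-1 \big)^{mn+1-k}.
\]
Equivalently, for any $0 \le \ell \le mn+1$,
\[
\sum_{P \le Q} \binom{\idl_c(P,Q)}{\ell} = \frac{m+1}{n(mn+1)} \binom{mn+1}{\ell} \binom{(m+1)^2n+m-m\ell}{n-1}.
\]
\end{theorem}

\begin{table}[t]
\begin{tabular}{c|ccccc|c}
$n \backslash j$ & $0$ & $1$ & $2$ & $3$ & $4$ & $\Sigma$ \\
\hline
$1$ & $1$ &&&&& $1$ \\
$2$ & $3$ & $3$ &&&& $6$ \\
$3$ & $15$ & $31$ & $12$ &&& $58$ \\
$4$ & $95$ & $300$ & $252$ & $56$ && $703$ \\
$5$ & $690$ & $2940$ & $3903$ & $1908$ & $288$ & $9729$
\end{tabular}
\medskip
\caption{The numbers $a^{(2)}_{n,2n+1-j}$.}
\label{table}
\end{table}

The answer does not depend on~$c$, and this reflects a full symmetry.
A \defn{Kronecker tree} of size~$n$ is an unlabeled, unrooted, non-embedded tree, properly colored in black and white with $n$ white vertices, whose edges have colors in $\{0, \dots, m+1\}$.
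We require that each white vertex meets exactly one edge of each color, and that each black vertex meets at most one.
A leaf inherits the color of its edge.

\begin{theorem}
\label{thm:trees}
For any $k_0, \dots, k_{m+1}$, there are as many intervals of~$\Tam_m(n)$ with $\iota_c = k_c$ for all~$c$ as Kronecker trees of size~$n$ with $k_c$ leaves of color~$c$ for all~$c$.
In particular, the joint distribution of $(\iota_0, \dots, \iota_{m+1})$ is invariant under all permutations of the colors.
\end{theorem}

The Tamari lattice has a second Fuss analogue, the \defn{linear $m$-Cambrian lattice}~$\Camb_m(n)$ of type~$A_{n-1}$~\cite{STW}, which in general is not isomorphic to~$\Tam_m(n)$.
Its elements are the minimal factorizations $P = (P_0, \dots, P_m)$ of the cycle $(1\,2 \cdots n)$ into noncrossing partitions, and its order is recalled in \cref{subsec:Cambrian}.
Here we call $v$ \defn{$c$-idle} if it is the largest element of its block in~$P_c$ and the smallest element of its block in~$Q_{c-1}$, where $P_{m+1}$ and~$Q_{-1}$ consist of singletons.

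\begin{theorem}
\label{thm:Cambrian}
\cref{thm:formula,thm:trees} also hold for~$\Camb_m(n)$.
In particular, $\Camb_m(n)$ has
\[
\frac{m+1}{n(mn+1)} \binom{(m+1)^2n+m}{n-1}
\]
intervals, as many as~$\Tam_m(n)$.
\end{theorem}

These results relate to earlier work in three ways.
First, the case $\ell = 0$ of \cref{thm:formula} is the formula of Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle~\cite{BFP}.
It was refined by the rises of~$Q$ in~\cite{BCPR}, which covers the statistic~$\iota_{m+1}$ alone, and it was recently reproved with leafy trees in~\cite{BLM}.
For $m = 1$, the pair $(\des(P), \asc(Q))$ is treated bijectively in~\cite{FH, FFN}, and a ternary symmetry of the same flavor as \cref{thm:trees} appears in~\cite{Chapoton}.
For general~$m$, the involution of~\cite{Pons} exchanges $\iota_0$ and~$\iota_{m+1}$.
Second, Kronecker trees are essentially the trees with which Weist~\cite{Weist} computes Euler characteristics of Kronecker moduli spaces.
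The coincidence of these Euler characteristics with the numbers of $m$-Tamari intervals was noticed in~\cite{ACMR}, and \cref{thm:trees} refines it.
Third, the last assertion of \cref{thm:Cambrian} was conjectured by Stump, Thomas and Williams~\cite{STW} and studied further in~\cite{Cheneviere, CFH}.
To our knowledge it was still open.

\cref{sec:lattices} gives a comparison criterion for each of the two lattices.
\cref{sec:analytic} proves \cref{thm:formula,thm:trees}, and \cref{sec:Cambrian} proves a refinement of \cref{thm:Cambrian}.
\cref{sec:further} contains two more product formulas and a question that we could not settle.

\section{The $m$-Tamari and $m$-Cambrian lattices}
\label{sec:lattices}

In both lattices, we attach to an interval $P \le Q$ two integer partitions $\mu(P)$ and~$\lambda(Q)$ of~$n$, each with a distinguished part.
They will have $\iota_0$ and $\iota_{m+1}$ parts respectively.

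\subsection{The $m$-Tamari lattice}

For $c \in [m]$, denote by $(v,c)$ the letter~$\sE$ of~$P$ between $P_c(v)$ and~$P_{c-1}(v)$, and by $r_P(v,c)$ the number of letters~$\sN$ before it.
The map $\sN \mapsto \sN^m$ embeds $\Tam_m(n)$ into~$\Tam_1(mn)$, where two paths compare as the sizes of their corresponding excursions do~\cite[Sect.~2]{BFP}.
In our notation, this reads as follows.

\begin{lemma}[\cite{BFP}]
\label{lem:criterionTamari}
We have $P \le Q$ in $\Tam_m(n)$ if and only if $r_P(v,c) \le r_Q(v,c)$ for all $v \in [n]$ and~$c \in [m]$.
\end{lemma}

The letter $(v,c)$ can move to give a lower cover of~$P$ exactly when $P_c(v)$ is nonempty, and an upper cover of~$Q$ exactly when $Q_{c-1}(v)$ is nonempty.
Moreover, exactly $n-1$ of the paths $P_c(v)$ are nonempty, since each letter~$\sN$ but the first starts one of them.
Hence $\iota_0 = \des(P)+1$ and $\iota_{m+1} = \asc(Q)+1$.

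The parts of~$\mu(P)$ are the number of prime factors of~$P$, which is distinguished, and the numbers of prime factors of the nonempty paths $P_c(v)$ with~$c \ge 1$.
The parts of~$\lambda(Q)$ are the lengths of the maximal runs of letters~$\sN$ in~$Q$, the first one being distinguished.

\subsection{The linear $m$-Cambrian lattice}
\label{subsec:Cambrian}

Let $\gamma := (1\,2 \cdots n)$, and compose permutations from right to left.
We identify a noncrossing partition of~$[n]$ with the permutation whose cycles are its blocks in increasing order.
These are the permutations below~$\gamma$ in absolute order, and the absolute order on them is refinement~\cite{Biane}.
The \defn{arcs} of a noncrossing partition are the pairs $(i,j)$, $i<j$, of consecutive elements of a block.
Seen as transpositions in lexicographic order, they form a reduced word for it.

Let $M := \binom{n}{2}$.
A \defn{colored arc}~$X$ is a pair $(i,j)$ with $1 \le i<j \le n$ and a color in $\{0, \dots, m\}$.
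List the colored arcs first by color and then lexicographically, and let $\tau(X)$ be the position of~$X$.
The \defn{window} of~$X$ consists of the colored arcs~$Z$ with $\tau(X) < \tau(Z) < \tau(X)+M$.

Following~\cite[Chap.~4]{STW}, an element of $\Camb_m(n)$ is a set~$P$ of $n-1$ colored arcs whose product in this order is~$\gamma$.
Its arcs of color~$c$ are the arcs of a noncrossing partition~$P_c$, and $P_0 \cdots P_m = \gamma$.
The \defn{flip} of an arc $X \in P$ of color less than~$m$ increases the color of~$X$ by one, and replaces each $Z \in P$ in the window of~$X$ by the copy~$Z'$ of the transposition $XZX$ in this window.
The result is again an element, and the order of $\Camb_m(n)$ is generated by flips.

The parts of $\mu(P)$ are the block sizes of~$P_0$, and the block containing~$1$ is distinguished.
The parts of $\lambda(Q)$ are the block sizes of~$Q_m$, and the block containing~$n$ is distinguished.

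A different comparison criterion, valid in all types, is obtained in~\cite{CFH} from greedy chains of flips, and the second half of the next proof is also greedy.
The bilinear form that we use is the Euler form of the linear quiver, in line with the representation-theoretic viewpoint of~\cite{STW}.

\begin{proposition}
\label{prop:criterion}
We have $P \le Q$ in $\Camb_m(n)$ if and only if, for any arcs $(i,j)$ of~$P_a$ and $(k,l)$ of~$Q_b$,
\[
k \le i < l \le j \implies a \le b
\qquad\text{and}\qquad
i < k \le j < l \implies a \le b+1.
\]
\end{proposition}

\begin{proof}
On the vectors of $\mathbb{Q}^n$ with sum zero, consider the form $\langle x,y \rangle := \sum_{k \le i} x_i y_k$.
It satisfies $\langle x,y \rangle + \langle y,x \rangle = x \cdot y$, so $\langle x,x \rangle > 0$ for $x \ne 0$.
For $i<j$ and $k<l$, the number $\langle e_i-e_j, e_k-e_l \rangle$ is $1$ if $k \le i < l \le j$, is $-1$ if $i < k \le j < l$, and is $0$ otherwise.
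For an arc $X = (i,j)$ of color~$a$, let $\rho(X) := (-1)^a(e_i-e_j)$.
Write
\[
\langle X,Y \rangle := \langle \rho(X), \rho(Y) \rangle
\qquad\text{and}\qquad
d(X,Y) := \lfloor (\tau(X)-\tau(Y))/M \rfloor.
\]
The condition of the statement, denoted $P \preceq Q$, says that $d(X,Y) \le 0$ whenever $X \in P$, $Y \in Q$ and $\langle X,Y \rangle \ne 0$.
We need four facts.

\smallskip
(a) \textit{If $\langle X,Y \rangle \ne 0$, then $\langle X,Y \rangle = (-1)^{d(X,Y)}$.}
This follows from the values above.

\smallskip
(b) \textit{The arcs of an element~$P$ form a spanning tree of~$[n]$, and $\langle X,Y \rangle = 0$ for $X, Y \in P$ with $\tau(X) > \tau(Y)$.}
The first claim holds for any $n-1$ transpositions with product~$\gamma$.
For the second, $YX$ is a noncrossing partition.
So either the two arcs are disjoint and do not cross, or $(Y,X)$ is one of $((i,j),(j,k))$, $((i,k),(i,j))$ and $((j,k),(i,k))$ with $i<j<k$.
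The form vanishes in each case.

\smallskip
(c) \textit{Let $Z$ become $Z'$ in the flip of~$X$, and let $W$ be a colored arc.
If $\langle W,X \rangle = 0$ and $\langle W,Z' \rangle \ne 0$, then $\langle W,Z \rangle \ne 0$ and $d(W,Z) = d(W,Z')$.
The same holds with $W$ as second argument.}
We may assume $Z \ne Z'$, so that $X$, $Z$, $Z'$ are the three arcs on three points.
In the sequence of all copies of these three arcs, each vector~$\rho$ is the sum of its two neighbors, and $X$ is followed by $Z$ and~$Z'$ in some order.
Thus $\rho(Z') = \rho(Z) \pm \rho(X)$ and $\langle W,Z \rangle = \langle W,Z' \rangle$.
By~(a), $d(W,Z)$ and $d(W,Z')$ have the same parity.
They differ by at most one, so they agree.

\smallskip
(d) \textit{For any element~$P$ and any colored arc~$W$, the arcs of~$P$ in the window of~$W$ do not span~$\rho(W)$.}
Otherwise some of them form a path joining the endpoints of~$W$.
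By (a) and~(b), consecutive arcs $Z_1, Z_2$ of this path satisfy $\rho(Z_1) \cdot \rho(Z_2) \le 0$.
Hence $\rho(W) = \varepsilon \sum_Z \rho(Z)$ along the path, for a single sign~$\varepsilon$.
Then $1 = \langle W,W \rangle = \varepsilon \sum_Z \langle Z,W \rangle = \varepsilon \sum_Z \langle W,Z \rangle$.
This is impossible, since $\langle Z,W \rangle \ge 0 \ge \langle W,Z \rangle$ by~(a).

\smallskip
We have $P \preceq P$ by~(b).
Assume that $P \preceq Q$, and flip $Y \in Q$ to get~$Q'$.
Let $X \in P$ and $Z' \in Q' \setminus Q$ with $\langle X,Z' \rangle \ne 0$.
If $\langle X,Y \rangle \ne 0$, then $d(X,Z') \le d(X,Y) \le 0$.
Otherwise $Z'$ comes from an arc $Z \in Q$ in the window of~$Y$, and $d(X,Z') = d(X,Z) \le 0$ by~(c).
Thus $P \preceq Q'$, and so $P \le Q$ implies~$P \preceq Q$.

Conversely, assume that $P \preceq Q$ and $P \ne Q$.
Let $W$ be the first arc of their symmetric difference, and let $P^+$ and $Q^+$ consist of their arcs at positions at least~$\tau(W)$.
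These two sets have the same product, hence the same span, and this span contains~$\rho(W)$.

Suppose that $W \in Q$.
Write $\rho(W) = x+y$, where $x$ is spanned by the arcs of~$P^+$ in the window of~$W$ and $y$ by the later arcs of~$P^+$.
Then $\langle y, \rho(W) \rangle = 0$ since $P \preceq Q$, and $\langle y,x \rangle = 0$ by~(b).
So $y = 0$, contradicting~(d).
Therefore $W \in P$.
Its color is not~$m$, as otherwise $Q^+$ would lie in its window, again contradicting~(d).

Flip $W$ to get~$P'$, and let $Z' \in P' \setminus P$ and $Y \in Q$ with $\langle Z',Y \rangle \ne 0$.
If $\langle W,Y \rangle \ne 0$, then by~(b) the arc $Y$ is not one of the common arcs preceding~$W$.
So $\tau(Y) > \tau(W) \ge \tau(Z')-M$, and $d(Z',Y) \le 0$.
If $\langle W,Y \rangle = 0$, then $d(Z',Y) \le 0$ by~(c).
Thus $P' \preceq Q$.
A flip increases the sorted list of positions lexicographically, so this process stops, necessarily at~$Q$.
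\end{proof}

\section{Analytic proof}
\label{sec:analytic}

\subsection{First return decompositions}

For either family of lattices and for $l \ge 1$, consider the generating function
\[
F_l := \sum_{P \le Q} x^{\mu_*} \prod_{k} q_k \prod_{k'} p_{k'} \prod_{c=1}^m y_c^{\iota_c}.
\]
The sum runs over the intervals of all sizes for which the distinguished part of $\lambda(Q)$ is~$l$.
Here $\mu_*$ is the distinguished part of~$\mu(P)$, while $k$ and $k'$ run over the non-distinguished parts of $\mu(P)$ and~$\lambda(Q)$.
Set $F_0 = p_0 = q_0 = 1$ and $u_c := y_c-1$.
We work with formal series in the~$p_l$, graded by $\deg p_l = l$, whose coefficients are polynomials in the other variables.
Define the linear operator
\[
\Omega_q \, x^k := \sum_{j=0}^k q_j \, x^{k-j}.
\]
The next statement is a weighted form of the decompositions of~\cite{BFP, BCPR}.

\begin{proposition}
\label{prop:equation}
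For the $m$-Tamari lattices, we have
\begin{equation}
\label{eq:main}
F_l = \Theta_m^l \, 1,
\quad\text{where}\quad
\Theta_m := x \prod_{c=1}^m (\Lambda+u_c),
\quad
\Lambda := F \, \Omega_q,
\quad
F := \sum_{l \ge 0} p_l F_l.
\end{equation}
These equations determine the series~$F_l$.
\end{proposition}

\begin{proof}
Write $P = \sN D'_m \sE \cdots \sE D'_0$ and $Q = \sN D_m \sE \cdots \sE D_0$.
Apply \cref{lem:criterionTamari} separately to $v > 1$ and to $v = 1$.
It shows that $P \le Q$ if and only if
\begin{itemize}
\item $D'_m \cdots D'_0 = R_m \cdots R_0$ for some (possibly empty) intervals $R_c \le D_c$, and
\item $D'_m \cdots D'_c$ is a prefix of $R_m \cdots R_c$ for each $c \in [m]$.
\end{itemize}
We can therefore build the interval as follows.
Choose $R_m \le D_m$ and list the prime factors of~$R_m$.
For $c = m, \dots, 1$, remove an initial segment of the list, which forms~$D'_c$, then choose $R_{c-1} \le D_{c-1}$ and append the prime factors of~$R_{c-1}$ to the list.
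The final list forms~$D'_0$.

Let $x$ mark the length of the list.
A removal applies~$\Omega_q$ and an addition multiplies by~$F$.
The index~$1$ is $c$-idle exactly when nothing is removed or added at step~$c$.
For $c \in [m]$, the other indices are $c$-idle exactly when they are so in their smaller interval.
Step~$c$ thus applies $\Lambda+u_c$.
Finally, $P$ has one more prime factor than~$D'_0$, and the initial run of~$Q$ is one longer than that of~$D_m$.
Hence $F_l = \Theta_m F_{l-1}$.
The equation $F = 1 + \sum_{l \ge 1} p_l \Theta_m^l 1$ determines~$F$ degree by degree.
\end{proof}

\subsection{\cref{thm:trees} by a rational parametrization}

We work over $\bK := \mathbb{Q}(y_0, \dots, y_{m+1})$, with $u_c = y_c-1$ for all colors.
Give weight~$t$ to each white vertex of a Kronecker tree, and weight~$y_c$ to each leaf of color~$c$.
Cutting an edge of color~$c$ leaves one subtree on its white side and one on its black side.
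Their generating functions $\omega_c$ and~$C_c$ are determined by
\begin{equation}
\label{eq:trees}
A := \prod_c (1+\omega_c),
\qquad
C_c = \frac{A}{1+\omega_c} + u_c,
\qquad
\Pi := t \prod_c C_c,
\qquad
\omega_c = \frac{\Pi}{C_c}.
\end{equation}
A Kronecker tree has no nontrivial automorphism.
Indeed, an automorphism cannot reverse an edge, so it fixes a vertex, and the colors then force it to fix everything.
Trees rooted at a white vertex, at a black vertex and at an edge are counted by $\Pi$, by $A-1+\sum_c u_c\omega_c$ and by $(m+2)\Pi$ respectively.
A tree has one more vertex than edges, so the generating function of Kronecker trees is
\begin{equation}
\label{eq:K}
K = A - 1 + \sum_c u_c \omega_c - (m+1)\Pi.
\end{equation}

Now set $q_k = y_0$ and $p_l = y_{m+1} t^l$ for $k,l \ge 1$ in~\eqref{eq:main}, and let $G := F-1$ and $x = 1+y_0w$.
The generating function of the intervals with weight $t^n \prod_{c=0}^{m+1} y_c^{\iota_c}$ is then $y_0 \, G|_{w=0}$.
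We have $G = t \, \Theta_m(y_{m+1}+G)$ and $y_{m+1}+G = (\Lambda+u_{m+1})1$.
With $\Psi(z) := \prod_{c=1}^{m+1} (z+u_c)$, this gives
\begin{equation}
\label{eq:catalytic}
G = t \, x \, \Psi(\Lambda) 1,
\qquad\text{where}\qquad
\Lambda S = (1+G) \Big( S + \frac{S-S|_{w=0}}{w} \Big).
\end{equation}
This equation has a unique solution in $\bK[[t,w]]$.
As in~\cite{BFP}, we exhibit a parametrization and check it.
The following statement implies \cref{thm:trees}.

\begin{proposition}
\label{prop:solution}
Let $\theta_c := \omega_c/(1+\omega_c)$ and $\kappa_c := C_c(1+\omega_c)$.
The solution of~\eqref{eq:catalytic} is given by
\[
x = \frac{1+\kappa_0\xi/A}{\prod_{c=1}^{m+1}(1+\theta_c\xi)},
\qquad
1+G = \frac{B \, w}{1+w},
\qquad\text{where}\qquad
B := \frac{(1+\xi)(A+\Pi\xi)}{\xi}.
\]
Moreover, $y_0 \, G|_{w=0} = K$.
\end{proposition}

\begin{proof}
The series $w = (x-1)/y_0$ is divisible by~$\xi$ and equals~$\xi$ at~$t = 0$.
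It thus defines an invertible change of variables, and the proposed~$G$ lies in $\bK[[t,w]]$.
For this~$G$, we have $\Lambda S = BS - \frac{B}{1+w} S|_{\xi=0}$.
By induction on the degree of~$\Psi$, there is a polynomial~$R$ with coefficients in $\bK[[t]]$ such that
\begin{equation}
\label{eq:R}
\Psi(\Lambda)1 = \Psi(B) - \frac{B \, R(B)}{1+w}.
\end{equation}
Since $B$ has a simple pole at $\xi = 0$, at most one polynomial~$R$ over $\bK((t))$ makes the right-hand side regular there.
As $G/(tx)$ is regular at $\xi = 0$, it suffices to show that it also has the form~\eqref{eq:R}.
In other words, we must show that
\[
H := y_0(1+w) \Big( \Psi(B) - \frac{G}{tx} \Big) = (x+u_0)\Psi(B) - \frac{B-1}{t} + \frac{B+u_0}{tx}
\]
is a polynomial in~$B$ without constant term.

By~\eqref{eq:trees}, we have $\theta_c\kappa_c = \Pi$, \ $\kappa_c + \theta_c A = A+\Pi+u_c$, and $\prod_c \kappa_c = A\Pi/t$.
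The first two identities give
\[
B+u_c = (1+\theta_c\xi)(\kappa_c+A/\xi).
\]
Consider the Laurent polynomial $L(\xi) := \frac{\xi}{A} \prod_{c=0}^{m+1} (\kappa_c+A/\xi)$.
Then
\[
x \, \Psi(B) = L(\xi)
\qquad\text{and}\qquad
\frac{B+u_0}{tx} = \frac{A}{t\xi} \prod_{c=0}^{m+1} (1+\theta_c\xi) = L\Big( \frac{A}{\Pi\xi} \Big).
\]
The sum of these two terms is a Laurent polynomial invariant under $\xi \mapsto A/(\Pi\xi)$.
It is therefore a polynomial in $A/\xi + \Pi\xi = B-A-\Pi$, and so $H$ is a polynomial in~$B$.
At $\xi = -1$, we have $B = 0$ and $x = (A-\kappa_0)/(1+\omega_0) = -u_0$, whence $H = 0$.
This proves the first claim.

Finally, letting $\xi \to 0$ gives $y_0 \, G|_{w=0} = \kappa_0 - y_0 - A \sum_{c=1}^{m+1} \theta_c$.
This equals~\eqref{eq:K}, because $\kappa_0-y_0 = A-1+u_0\omega_0$ and $A\theta_c = \Pi-u_c\omega_c$.
\end{proof}

\begin{remark}
The lattice $\Tam_m(n)$ is an interval of a Tamari lattice, so it is semidistributive.
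The faces with $k$ vertices of its canonical complex~\cite{AP} correspond to the intervals with $\des(P)+\asc(Q) = k$.
By \cref{thm:trees}, they are equinumerous with the Kronecker trees having $k+2$ leaves of color $0$ or~$m+1$.
The system \eqref{eq:trees}--\eqref{eq:K} thus gives the $f$-vector of this complex for all~$m$.
For $m = 2$ and $n = 3$, it is $(1,12,30,14,1)$.
\end{remark}

\subsection{\cref{thm:formula} by Lagrange inversion}
\label{subsec:Lagrange}

Fix a color~$c$, and set $y_c = 1$ and $y_{c'} = y = 1+u$ for $c' \ne c$.
By symmetry, the series $\omega_{c'}$ and $C_{c'}$ for $c' \ne c$ have common values $\omega$ and~$C$, and
\[
C_c = (1+\omega)^{m+1},
\qquad
C = (1+\omega)^m(1+\omega_c) + u.
\]
The relation $\omega C = \omega_c C_c$ becomes $\omega_c (1+\omega)^m = \omega \big( (1+\omega)^m+u \big)$.
Therefore $C = (1+\omega)\big( (1+\omega)^m+u \big)$, and
\[
\omega = t \, C_c \, C^m = t \, (1+\omega)^{2m+1} \big( (1+\omega)^m+u \big)^m.
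\]
Rooting a tree at a leaf of color other than~$c$ shows that $\partial K/\partial y = (m+1)\omega$.
By Lagrange inversion,
\[
[t^n] \frac{\partial K}{\partial y} = \frac{m+1}{n} \, [s^{n-1}] \, (1+s)^{(2m+1)n} \big( (1+s)^m-1+y \big)^{mn}.
\]
We integrate from $y = 0$, where $K$ vanishes since $\iota_0$ and $\iota_{m+1}$ are positive.
The lower bound of integration contributes nothing, because $((1+s)^m-1)^{mn+1}$ is divisible by~$s^n$.
Hence
\[
\sum_{P \le Q} y^{\idl_c(P,Q)} = \frac{m+1}{n(mn+1)} \, [s^{n-1}] \, (1+s)^{(2m+1)n} \big( (1+s)^m-1+y \big)^{mn+1}.
\]
The coefficients of $y^k$ and of $(y-1)^\ell$ are the two formulas of \cref{thm:formula}.

\section{Cambrian intervals}
\label{sec:Cambrian}

\cref{sec:analytic} used nothing about the intervals beyond~\eqref{eq:main} and the numbers of parts of $\mu$ and~$\lambda$.
So \cref{thm:Cambrian} follows from the next statement.

\begin{theorem}
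\label{thm:refined}
The series $F_l$ of the linear $m$-Cambrian lattices satisfy~\eqref{eq:main}.
Hence the tuple $(\mu(P), \lambda(Q), \iota_1, \dots, \iota_m)$, including the two distinguished parts, has the same distribution on the intervals of $\Camb_m(n)$ and of~$\Tam_m(n)$.
\end{theorem}

We argue by induction on~$m$.
In this section, $F^{(m)}_l(q,p)$ denotes the series~$F_l$ of the $m$-Cambrian lattices.

\subsection{Binary trees}
\label{subsec:binary}

Let $\pi$ be a noncrossing partition of~$[n]$.
The arcs of its Kreweras complement $\pi^{-1}\gamma$ are the pairs $(\min C-1, \max C)$, for the blocks $C$ of~$\pi$ not containing~$1$.
We say that $C$ \defn{hangs} at $\min C-1$.
This encodes~$\pi$ by a rooted tree of totally ordered blocks, where each non-root block hangs at an element of its parent and at most one block hangs at each element.
Every such tree comes from a unique~$\pi$: to recover the order of~$[n]$, insert each block, together with its descendants, immediately after the element at which it hangs.

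Equivalently, an element of $\Camb_1(n)$ is a binary tree labeled in inorder, whose left edges have color~$0$ and whose right edges have color~$1$.
Flips are right rotations.
Thus $P \le Q$ if and only if the right subtree of each node is at least as large in~$Q$ as in~$P$~\cite{HT}.

Let $v$ be the root of~$Q$, with left and right subtrees $Q'$ and~$Q''$.
By this criterion, the trees $P \le Q$ are obtained, each exactly once, as follows.
Choose $P' \le Q'$ and $P'' \le Q''$.
Cut off the lowest $j \ge 0$ nodes of the leftmost branch of~$P''$, with their right subtrees, and put $v$ in their place.
Give~$v$ the removed part as right subtree, and $P'$ as left subtree.
The cut applies~$\Omega_q$, the node~$v$ contributes~$x$, and the interval $P' \le Q'$ contributes~$F$.
The node~$v$ is $1$-idle exactly when $j = 0$ and $Q'$ is empty, and the other nodes keep their status.
Hence $F_l = x(F\Omega_q+u_1)F_{l-1}$, which is \cref{thm:refined} for~$m = 1$.

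\subsection{Removing the last color}

Let $m \ge 2$.
A \defn{component} is an interval $P' \le Q'$ of some $\Camb_{m-1}(k)$, and its \defn{ports} are the blocks of~$Q'_{m-1}$.
A \defn{junction} is an interval $S \le T$ of some $\Camb_1(k)$, and its \defn{ports} are the blocks of~$S_0$.
In both cases, the \defn{first} and \defn{last} blocks are those containing the minimum and the maximum.

\begin{lemma}
\label{lem:assembly}
The intervals of the linear $m$-Cambrian lattices are in bijection with the rooted trees whose nodes are alternately components and junctions, such that
\begin{itemize}
\item the root is a component;
\item each junction is glued by its first port to a port of the same size of its parent;
\item each non-root component is glued by its last port to a port of the same size of its parent;
\item every port is glued exactly once.
\end{itemize}
Under this bijection, the blocks of~$P_0$ and the statistics $\iota_1, \dots, \iota_{m-1}$ are collected from the components.
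The blocks of~$Q_m$ and the statistic~$\iota_m$ are collected from the blocks of~$T_1$ and the statistic~$\iota_1$ of the junctions.
The element~$1$ is the minimum of the root, and $n$ is the maximum of the junction glued to the last port of the root.
\end{lemma}

\begin{proof}
For $P, Q \in \Camb_m(n)$, let $\pi := P_0 \cdots P_{m-1}$ and $\sigma := Q_0 \cdots Q_{m-2}$.
\cref{prop:criterion} only constrains pairs of colors $a > b$.
We split these pairs into three groups.

For $a = m$ and $b \le m-2$, the condition is $\langle X,Y \rangle = 0$.
By fact~(b) and a dimension count, a vector~$y$ satisfies $\langle \rho(X), y \rangle = 0$ for all arcs~$X$ of~$P_m$ if and only if it is spanned by the other arcs of~$P$.
So this group of conditions says that $\sigma$ refines~$\pi$.
Assume this, and consider the noncrossing partitions
\[
\beta := \sigma^{-1}\pi
\qquad\text{and}\qquad
\Gamma := \sigma^{-1}\gamma = \beta P_m = Q_{m-1}Q_m.
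\]
Arcs lying in different blocks of a noncrossing partition never form one of the two patterns of \cref{prop:criterion}.
Hence the conditions for $a \le m-1$ say that $(P_0, \dots, P_{m-1})$ and $(Q_0, \dots, Q_{m-2}, \beta)$ restrict to a component on each block~$C$ of~$\pi$.
Likewise, the conditions for $(a,b) = (m,m-1)$ say that $(\beta, P_m)$ and $(Q_{m-1}, Q_m)$ restrict to a junction on each block~$J$ of~$\Gamma$.
An interval therefore amounts to a pair of noncrossing partitions $\beta \le \pi$, with a component on each~$C$ and a junction on each~$J$, whose ports are the blocks of~$\beta$.

It remains to describe how the sets $C$ and~$J$ fit together.
Encode~$\pi$ by its tree of blocks.
For each non-root block~$C$, let $\beta_C$ be the block of~$\beta$ containing $\max C$, and let it hang at $\min C-1$.
This arranges the blocks of~$\beta$ into a forest.
The edges of this forest are the arcs of $P_m = \pi^{-1}\gamma$, so its trees are the blocks~$J$ of~$\Gamma$.
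If $\beta_C \subseteq J$, then the elements of~$J$ in $C$ or in a descendant of~$C$ are those of $\beta_C$ and of its descendants.
They thus come immediately after $\min C-1$ in~$J$.
So the tree on~$J$ is exactly the tree encoding~$\beta|_J$.
Its root is the first port of~$J$, and its other vertices are last ports of non-root components.
This gives a tree as in the statement.

Conversely, given such a tree, identify glued ports in increasing order, and hang each non-root component where its last port hangs in its parent junction.
Each element lies in a single junction, so at most one component hangs at it.
We obtain the tree of a unique noncrossing partition~$\pi$, and the ports form a noncrossing refinement~$\beta$ of~$\pi$.
The two constructions are inverse to each other.

The claims on the statistics follow from the restrictions described above.
Finally, start from the maximum of the root, and repeatedly pass to the maximum of the component hanging at the current element.
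This ends at~$n$ and stays in one junction.
\end{proof}

Let $q'_k$ count the subtrees rooted at a non-root component whose last port has size~$k$.
Let $p'_k$ count the subtrees rooted at a junction whose first port has size~$k$, and set $p'_0 = q'_0 = 1$.
The series $p'_k$ has order at least~$k$ in the variables~$p$, so it can be substituted for~$p_k$.
Let $\ev_q$ be the linear form $x^k \mapsto q_k$.
Writing $y_m$ for~$y_1$ in~$F^{(1)}_l$, \cref{lem:assembly} gives
\begin{gather}
q'_k = \ev_q \big( F^{(m-1)}_k(q,p') \big),
\qquad
\sum_{k \ge 0} p'_k x^k = \sum_{l \ge 0} p_l \, F^{(1)}_l(q',p),
\label{eq:subtrees} \\
F^{(m)}_l(q,p) = \sum_{k \ge 0} F^{(m-1)}_k(q,p') \cdot [x^k] F^{(1)}_l(q',p).
\label{eq:root}
\end{gather}

\subsection{\cref{thm:refined} by intertwining}

Define
\[
F := \sum_{k \ge 0} p'_k \, F^{(m-1)}_k(q,p'),
\qquad
F' := \sum_{k \ge 0} p'_k x^k,
\qquad
\Lambda := F\,\Omega_q,
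\qquad
\Lambda' := F'\,\Omega_{q'},
\]
and let $\Theta_{m-1}$ and $\Theta_m$ be built from this~$\Lambda$ as in~\eqref{eq:main}.
By induction, $F^{(m-1)}_k(q,p') = \Theta_{m-1}^k 1$.
By \cref{subsec:binary} and~\eqref{eq:subtrees}, $F^{(1)}_l(q',p) = \big( x(\Lambda'+u_m) \big)^l 1$.
Let $U$ be the continuous linear map $x^k \mapsto \Theta_{m-1}^k 1$.
Then $UF' = F$ and $Ux = \Theta_{m-1}U$, where $x$ denotes multiplication by~$x$.

\begin{lemma}
\label{lem:intertwining}
We have $U\Lambda' = \Lambda U$.
\end{lemma}

\begin{proof}
By definition, $\Omega_q(xS) = x\,\Omega_q S + \ev_q(xS)$ for any~$S$.
As $\Lambda$ commutes with polynomials in~$\Lambda$, we get
\[
\Lambda \Theta_{m-1} S = \Theta_{m-1} \Lambda S + \ev_q(\Theta_{m-1}S) \, F.
\]
We have $\Lambda 1 = F$, and $\ev_q(\Theta_{m-1}^j 1) = q'_j$ by~\eqref{eq:subtrees}.
Induction on~$k$ therefore gives
\[
\Lambda U x^k = \sum_{j=0}^k q'_j \, \Theta_{m-1}^{k-j} F = U \Big( \sum_{j=0}^k q'_j \, x^{k-j} F' \Big) = U\Lambda' x^k.
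\qedhere
\]
\end{proof}

It follows that $Ux(\Lambda'+u_m) = \Theta_{m-1}(\Lambda+u_m)U = \Theta_m U$.
Since $U1 = 1$, \cref{eq:root} becomes
\[
F^{(m)}_l(q,p) = U \big( x(\Lambda'+u_m) \big)^l 1 = \Theta_m^l 1.
\]
Applying $U$ to the second equation of~\eqref{eq:subtrees} gives $F = \sum_l p_l F^{(m)}_l(q,p)$.
These are the equations~\eqref{eq:main}, so \cref{thm:refined,thm:Cambrian} are proved.

\begin{remark}
By~\cite{BCPR}, the sum of $n!/\prod_i \lambda_i(Q)!$ over the intervals of~$\Tam_m(n)$ is $(m+1)^n(mn+1)^{n-2}$.
By \cref{thm:refined}, the same holds for~$\Camb_m(n)$.
\end{remark}

\section{Further product formulas}
\label{sec:further}

A Kronecker tree of size~$n$ has $(m+1)n+1$ black vertices, and $mn+1$ of them avoid a given color~$c$.
Hence $\idl_c \le mn+1$.
For $m = c = 1$, equality characterizes the synchronized intervals of~\cite{BCP}.
The extremal intervals admit a fully refined product formula for every~$m$.

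\begin{corollary}
\label{coro:synchronized}
Fix a color~$c$, and positive integers $(k_{c'})_{c' \ne c}$ with sum $mn+1$.
In $\Tam_m(n)$ and in $\Camb_m(n)$, the number of intervals with $\iota_{c'} = k_{c'}$ for all $c' \ne c$ is
\[
n^{m-1} \prod_{c' \ne c} \frac{1}{k_{c'}} \binom{n+k_{c'}-1}{2k_{c'}-1}.
\]
\end{corollary}

\begin{proof}
We count the corresponding Kronecker trees, in which all black vertices avoiding~$c$ are leaves.
Delete these leaves and contract the edges of color~$c$.
Orienting the other edges from white to black, we get a tree on $n$ vertices in which each color~$c'$ forms $k_{c'}$ disjoint directed paths covering the vertices.
Label the vertices by~$[n]$ and close each path into a cycle.
This gives $m+1$ permutations forming a minimal factorization of an $n$-cycle, with a marked element in each of their cycles, and the construction is reversible.

By~\cite{GJ}, the number of minimal factorizations of a fixed $n$-cycle into $m+1$ permutations of given cycle types is $n^m \prod_{c'} (k_{c'}-1)!/\mathrm{aut}_{c'}$.
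Here $\mathrm{aut}_{c'}$ is the product of the factorials of the multiplicities in the corresponding type.
Summing over the types with $k$ cycles, weighted by the product of the cycle lengths, turns each factor into $\frac{1}{k}[z^n] \big( z/(1-z)^2 \big)^k = \frac{1}{k} \binom{n+k-1}{2k-1}$.
We finally multiply by $(n-1)!$ for the choice of the $n$-cycle, and divide by $n!$ for the labels.
\end{proof}

For $m \ge 2$, \cref{thm:formula} gives a product for the binomial moments of~$\idl_c$, but only a single sum for~$a^{(m)}_{n,k}$.
On Kronecker trees, another statistic has exactly the shape of~\eqref{eq:BCP}.

\begin{proposition}
\label{prop:twoBinomials}
Fix a color~$c$.
The number of Kronecker trees of size~$n$ in which exactly $k$ edges of other colors share their black endpoint with an edge of color~$c$ is
\[
\frac{m+1}{n(mn+1)} \binom{m(mn+1)}{n-1-k} \binom{(2m+1)n}{k}.
\]
\end{proposition}

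\begin{proof}
Give weight $z^{d-1}$ to each black vertex of degree~$d$ avoiding~$c$.
The sum of $d-1$ over all black vertices is $n-1$, so a tree has weight $z^{n-1-k}$.
With the notation of \cref{subsec:Lagrange}, we now have $C_c = (1+\omega)^{m+1}$ and $C = (1+z\omega)^m + \omega_c(1+\omega)^m$.
The relation $\omega C = \omega_c C_c$ gives $C = (1+\omega)(1+z\omega)^m$, so that $\omega = t(1+\omega)^{2m+1}(1+z\omega)^{m^2}$.
Trees rooted at one of their $mn+1$ black vertices avoiding~$c$ are counted by $((1+z\omega)^{m+1}-1)/z$.
By Lagrange inversion, the coefficient of~$t^n$ in this series is $\frac{m+1}{n} [s^{n-1}] (1+s)^{(2m+1)n}(1+zs)^{m(mn+1)}$.
\end{proof}

For $m \ge 2$, we have not found an intrinsic statistic on intervals with the distribution of \cref{prop:twoBinomials}.
A bijective proof of \cref{thm:trees} would provide one.
The combinatorial interpretation of the $q$-analogues in~\cite{BCP} also remains open.

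\begin{thebibliography}{BCPR13}

\bibitem[ACMR24]{ACMR}
A.~Astruc, F.~Chapoton, K.~Martinez, and M.~Reineke.
Motives of central slope Kronecker moduli.
arXiv:2410.07913, 2024.

\bibitem[AP23]{AP}
D.~Albertin and V.~Pilaud.
The canonical complex of the weak order.
\textit{Order}, 40, 2023.

\bibitem[BCP23]{BCP}
A.~Bostan, F.~Chyzak, and V.~Pilaud.
Refined product formulas for Tamari intervals.
arXiv:2303.10986, 2023.

\bibitem[BCPR13]{BCPR}
M.~Bousquet-M\'elou, G.~Chapuy, and L.-F.~Pr\'eville-Ratelle.
The representation of the symmetric group on $m$-Tamari intervals.
\textit{Adv. Math.}, 247:309--342, 2013.

\bibitem[BFPR11]{BFP}
M.~Bousquet-M\'elou, \'E.~Fusy, and L.-F.~Pr\'eville-Ratelle.
The number of intervals in the $m$-Tamari lattices.
\textit{Electron. J. Combin.}, 18(2):Paper~31, 2011.

\bibitem[Bia97]{Biane}
P.~Biane.
Some properties of crossings and partitions.
\textit{Discrete Math.}, 175:41--53, 1997.

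\bibitem[BLM26]{BLM}
A.~Burcroff, K.~Lee, and L.~Mou.
Bijecting $m$-Tamari intervals, trees, and tight gradings.
arXiv:2611.10154, 2026.

\bibitem[BPR12]{BPR}
F.~Bergeron and L.-F.~Pr\'eville-Ratelle.
Higher trivariate diagonal harmonics via generalized Tamari posets.
\textit{J. Comb.}, 3(3):317--341, 2012.

\bibitem[CFH25]{CFH}
C.~Chenevi\`ere, W.~Fang, and C.~Henriet.
A new definition for $m$-Cambrian lattices.
\textit{S\'em. Lothar. Combin.}, 93B:Art.~73, 2025.

\bibitem[Cha17]{Chapoton}
F.~Chapoton.
Une note sur les intervalles de Tamari.
arXiv:1711.05027, 2017.

\bibitem[Che23]{Cheneviere}
C.~Chenevi\`ere.
\textit{Enumerative study of intervals in lattices of Tamari type}.
PhD thesis, Universit\'e de Strasbourg and Ruhr-Universit\"at Bochum, 2023.

\bibitem[FFN23]{FFN}
W.~Fang, \'E.~Fusy, and P.~Nadeau.
Tamari intervals and blossoming trees.
arXiv:2312.13159, 2023.

\bibitem[FH24]{FH}
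\'E.~Fusy and A.~Humbert.
Bijections for generalized Tamari intervals via orientations.
\textit{European J. Combin.}, 117, 2024.

\bibitem[GJ92]{GJ}
I.~P.~Goulden and D.~M.~Jackson.
The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group.
\textit{European J. Combin.}, 13:357--365, 1992.

\bibitem[HT72]{HT}
S.~Huang and D.~Tamari.
Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law.
\textit{J. Combin. Theory Ser.~A}, 13:7--13, 1972.

\bibitem[Pon19]{Pons}
V.~Pons.
The rise-contact involution on Tamari intervals.
\textit{Electron. J. Combin.}, 26(2):Paper~2.32, 2019.

\bibitem[STW15]{STW}
C.~Stump, H.~Thomas, and N.~Williams.
Cataland: why the Fuss?
arXiv:1503.00710, 2015.

\bibitem[Wei13]{Weist}
T.~Weist.
Localization in quiver moduli spaces.
\textit{Represent. Theory}, 17:382--425, 2013.

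\end{thebibliography}

\end{document}
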